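\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bV}{\overline{V}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\title{The Eynard--Orantin recursion on monodromy coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milanov proved that the ancestor correlators of a simple singularity obey an Eynard--Orantin recursion on the monodromy covering of the line, with an initial condition given by a weighted sum of the Weyl group translates of the Bergman kernel. We determine all semi-simple cohomological field theories for which this theorem holds, allowing infinite monodromy groups and theories that are not conformal. The answer consists of a growth condition on the $R$-matrix and a condition on the invariant cycles. In particular, the theorem extends to all isolated hypersurface singularities of corank at most 3, but it fails for the Fermat quintic. The spectral curve of a singularity is compact exactly in the simple and the simple elliptic cases, and then a classical Bergman kernel can be used.
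\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The ancestors of a semi-simple cohomological field theory (CohFT) can be computed by the recursion of Eynard and Orantin \cite{EO} on a union of discs \cite{DOSS,M1}. For simple singularities, Milanov \cite[Theorem 1.1]{M2} replaced the discs by the whole Riemann surface of the periods. This is a Galois covering of the line whose group is the Weyl group, and the recursion is written in terms of its Bergman kernel. He asked whether there is a version for other semi-simple theories. In general the monodromy group is infinite. The curve then has infinitely many ramification points and no classical Bergman kernel, and the formulas of \cite{M2} become series with unbounded coefficients.

Dunin-Barkowski, Norbury, Orantin, Popolitov and Shadrin \cite{DNOPS} obtained global recursions for conformal Frobenius manifolds under additional hypotheses, and they also carried over the argument of \cite{M2} to curves built from the reflection group of a Frobenius manifold. To our knowledge, neither the existence of a suitable kernel nor the convergence of the sums has been established for infinite groups. Xiong and Zhou \cite{XZ} realize every conformal theory by the standard recursion on a simply connected domain with finitely many critical points. Their curve is not the monodromy covering. Weller \cite{We} treats infinitely many ramification points for periodic and exponential spectral curves.

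In this paper we keep Milanov's curve and formulas, and we give a necessary and sufficient condition for his theorem to hold. The main step is to construct a Bergman kernel that decays fast enough along the group and has a prescribed Poincar\'e series.

\subsection{Semi-simple theories}
Fix a semi-simple CohFT with an $N$-dimensional state space $H$, pairing $(\ ,\ )$, product $\bullet$ and flat unit $\one$. Let $e_1,\dots,e_N$ be an orthonormal basis consisting of multiples of the idempotents. The correlators $\langle h_1\psi_1^{k_1},\dots,h_n\psi_n^{k_n}\rangle_{g,n}$ are given by Givental's formula \cite{G,T} in terms of a series $R(z)=1+R_1z+\cdots$ with $R(z)R(-z)^T=1$. Our conventions for $R$ are those of \cite{M1}.

Fix also \emph{pairwise distinct} numbers $u_1,\dots,u_N$, which will be the branch points. Put $Ue_j=u_je_j$ and define $a_n\in\End(H)$ by
\begin{equation}\label{an}
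R(z)UR(z)^{-1}-z^2R'(z)R(z)^{-1}=\sum_{n\ge0}a_n(-z)^n .
\end{equation}
Then $a_0=U$ and $a_n^T=(-1)^na_n$. By the \emph{conformal case} we mean that the theory is attached to a semi-simple point of a conformal Frobenius manifold and that $U=E\bullet$, where $E$ is the Euler field. In this case $a_1$ is the grading operator $\theta$, and $a_n=0$ for $n\ge2$.

\subsection{The period vectors}
The local periods are the formal series
\begin{equation}\label{periods}
I^{(k)}_j(\la)=\sqrt{2\pi}\,\sum_{n\ge0}(-1)^nR_ne_j\,\frac{(\la-u_j)^{n-k-1/2}}{\Gamma(n-k+1/2)},\qquad k\in\Z .
\end{equation}
They satisfy $\partial_\la I^{(k)}_j=I_j^{(k+1)}$. Choose a base point and a distinguished system of paths from it to the points $u_j$. We say that the periods are \emph{global} if the following two conditions hold.

First, the series $I_j^{(1)}$ converge and can be continued along every path in $\C\setminus\{u_1,\dots,u_N\}$. We then denote by $\beta_j$ the germ of $I_j^{(1)}$ at the base point and by $\h$ the span of these germs. An element $\alpha\in\h$, viewed as a function, is written $I^{(1)}_\alpha$, and its derivatives are $I^{(k)}_\alpha$, $k\ge2$.

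Second, $\h$ has a symmetric bilinear form $(\ |\ )$ such that, along the $j$th path,
\begin{equation}\label{PL}
I^{(1)}_\alpha-\tfrac12(\alpha|\beta_j)I^{(1)}_j\quad\text{is holomorphic at }u_j .
\end{equation}

In this situation $(\beta_j|\beta_j)=2$, and the monodromy group $W\subset\mathrm{GL}(\h)$ is generated by the reflections $s_j\alpha=\alpha-(\alpha|\beta_j)\beta_j$. The \emph{Dynkin diagram} is the graph in which $i$ and $j$ are joined when $(\beta_i|\beta_j)\neq0$.

\subsection{The spectral curve}
Suppose that the periods are global. Let $\la:V\to\C$ be the Riemann surface of the germ $\alpha\mapsto I^{(1)}_\alpha$, completed over the points $u_j$. It is a Galois covering with group $W$, and
\[
I^{(1)}_\alpha(wx)=I^{(1)}_{w^{-1}\alpha}(x).
\]
Let $p_j\in V$ be the end of the $j$th path. The ramification points are the points $p=wp_j$. They are simple, and the local involution at $p$ is $s_p=ws_jw^{-1}$. If the monodromy around $\infty$ has finite order, we can add points over $\infty$ and obtain a branched covering $\bV\to\PP^1$. It is compact if and only if $W$ is finite. For a simple singularity, $\bV$ is the curve of \cite{M2}.

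Call $\gamma\in\h$ \emph{regular} if $(\gamma|w\beta_j)\ne0$ for all $w$ and $j$. This excludes countably many hyperplanes. The orbit of a regular vector spans $\h$, because $\gamma-s_j\gamma=(\gamma|\beta_j)\beta_j$. Let $f_\gamma$ be a local function on $V$ with $\partial_\la^2f_\gamma=(I^{(1)}_\gamma,\one)$. Near a ramification point $p$, the difference $f_\gamma(y)-f_\gamma(s_py)$ does not depend on the constants of integration, and it has a simple zero at $p$.

\subsection{The Eynard--Orantin recursion}
For $2g-2+n>0$ the correlator forms on $V^n$ are
\begin{gather*}
\omega_{g,n}^{\alpha_1,\dots,\alpha_n}(x_1,\dots,x_n)=\big\langle\phi_{\alpha_1}(x_1;\psi_1),\dots,\phi_{\alpha_n}(x_n;\psi_n)\big\rangle_{g,n},\\
\phi_\alpha(x;\psi)=-\sum_{k\ge0}I^{(k+1)}_\alpha(x)(-\psi)^k\,d\la(x).
\end{gather*}
They differ from the forms in \cite{M2} by $(-1)^n$, which is the sign that matches \eqref{global} below. For a regular $\gamma$ put $\omega_{g,n}=\omega_{g,n}^{\gamma,\dots,\gamma}$.

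By a \emph{Bergman kernel} on $V$ we mean a symmetric bidifferential $B(x,y)$ that is holomorphic off the diagonal and that, in a local coordinate $\zeta$, differs from $d\zeta(x)d\zeta(y)/(\zeta(x)-\zeta(y))^2$ by a holomorphic term. The recursion of \cite{M2} starts from $\omega_{0,1}=0$ and
\begin{equation}\label{w02}
\omega_{0,2}(x,y)=\sum_{w\in W}(\gamma|w\gamma)B(x,wy).
\end{equation}
For $2g-1+n>0$ it reads
\begin{multline}\label{global}
\omega_{g,n+1}(x_0,x_J)=\sum_p\Res_{y=p}\frac{\frac12\int_y^{s_py}B(x_0,\cdot)}{(f_\gamma(y)-f_\gamma(s_py))\,d\la(y)}
\Big(\omega_{g-1,n+2}(y,s_py,x_J)\\
+\sum_{\substack{g'+g''=g\\ J'\sqcup J''=J}}\omega_{g',|J'|+1}(y,x_{J'})\,\omega_{g'',|J''|+1}(s_py,x_{J''})\Big),
\end{multline}
where $J=\{1,\dots,n\}$ and $p$ runs over all ramification points of $V$. As in \cite{M2}, $\omega_{0,2}(y,s_py)$ stands for the limit as $y'\to y$ of
\[
\omega_{0,2}(y,s_py')-(\gamma|s_p\gamma)\frac{d\la(y)d\la(y')}{(\la(y)-\la(y'))^2}.
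\]
We say that the \emph{global recursion holds} for $(\gamma,B)$ if the periods are global, the sums over $w$ and over $p$ converge normally, and \eqref{global} is true. Normal convergence means that on each compact set the sup norms of the terms are summable, once the finitely many terms with poles there are omitted.

\begin{theorem}\label{t1}
For a semi-simple CohFT and distinct $u_1,\dots,u_N$, the global recursion holds for some pair $(\gamma,B)$ if and only if
\begin{enumerate}
\item[(C1)] the series $\sum_n a_nt^n/n!$ is an entire function of $t$, and
\item[(C2)] the form $(\ |\ )$ is non-degenerate on $\h$.
\end{enumerate}
Condition {\rm(C1)} implies that the periods are global, so that {\rm(C2)} is meaningful. If both conditions hold and the Dynkin diagram is connected, then $\gamma$ may be any regular vector and $B$ may be chosen $W$-invariant.
\end{theorem}

Condition (C1) is automatic in the conformal case. It fails for the theory of Hodge classes, where $a_{2k}=\pm B_{2k}/2k$ is given by the Bernoulli numbers. Condition (C2) is automatic if $\det(\beta_i|\beta_j)\ne0$. Multiplying $R$ on the left by a convergent symplectic series $G(z)$ replaces $I_j^{(k)}$ by $\sum_n(-1)^nG_nI_j^{(k-n)}$ and preserves the numbers $(\beta_i|\beta_j)$. If we start from a conformal theory, then \eqref{an} stays convergent. This gives many non-conformal examples.

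For infinite $W$ the kernel is not unique, and we do not have a closed formula for it. Proposition \ref{normal} gives a normalization at infinity that can take the place of a Torelli marking. The next theorem describes how $B$ can behave at infinity.

A \emph{complex Torelli marking} of a compact curve is a Lagrangian subspace $\mathcal A$ of its first complex homology such that no non-zero holomorphic 1-form has zero $\mathcal A$-periods. Each marking determines a Bergman kernel with zero $\mathcal A$-periods, and every Bergman kernel of the compact curve arises in this way (see \cite{EO}).

\begin{theorem}\label{t2}
Assume {\rm(C1)} and {\rm(C2)}, that the Dynkin diagram is connected, and that the monodromy around $\infty$ has finite order. Let $\gamma$ be regular.
\begin{enumerate}
\item[(a)] In the conformal case the global recursion holds with a $W$-invariant kernel that is meromorphic on $\bV\times\bV$.
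\item[(b)] If it holds with a kernel that extends to $\bV\times\bV$ without poles off the diagonal, then the forms $I^{(1)}_\alpha d\la$ are holomorphic over $\infty$. In the conformal case, this implies $|\mathrm{Re}\,\nu|\le1/2$ for all eigenvalues $\nu$ of $\theta$.
\item[(c)] Suppose that $W$ is finite and that the forms $I^{(1)}_\alpha d\la$ are holomorphic over $\infty$. Then $\bV$ has complex Torelli markings for which these forms have zero $\mathcal A$-periods, and the global recursion holds with the kernel of any such marking.
\end{enumerate}
\end{theorem}

For the Frobenius structure on the orbit space of an irreducible finite Coxeter group \cite{Du}, the eigenvalues of $\theta$ lie in $(-\frac12,\frac12)$, and $I^{(1)}_\alpha d\la$ is the differential of a function on $\bV$ that vanishes over $\infty$. Thus (c) applies to every marking. This recovers Milanov's theorem, together with the extension to Coxeter groups anticipated in \cite{M2} (compare \cite{DNOPS}).

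\begin{theorem}\label{t3}
Let $f$ be an isolated hypersurface singularity with a primitive form. Take a point of its Frobenius manifold at which the $N$ critical values are distinct, and a regular $\gamma$.
\begin{enumerate}
\item[(a)] The global recursion holds for some $B$ if and only if $I^{(1)}_\alpha=0$ for every cycle $\alpha$ in the radical of the symmetric intersection form. This is always the case if $f$ has corank at most $3$.
\item[(b)] If $f$ is weighted homogeneous, then it holds if and only if $\theta$ has no eigenvalue in $\{\frac32,\frac52,\dots\}$. In particular, it fails for $x_1^5+\dots+x_5^5$.
\item[(c)] The group $W$ is finite if and only if $f$ is simple or simple elliptic. In these cases $B$ can be taken to be the kernel of a complex Torelli marking of $\bV$. For every other weighted homogeneous $f$, a kernel for which the recursion holds must be singular over $\infty$.
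\end{enumerate}
\end{theorem}

Theorem \ref{t1} is proved in Sections \ref{s2}--\ref{s4}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s5}. There we also compute the free energies of genus $g\ge2$ when $W$ is finite.

\section{Analytic continuation of the periods and of the local kernel}\label{s2}

\subsection{The equation for the periods}
The series $\mathbf f_j=\sum_kI^{(k)}_j(-z)^k$ is the product of $R(z)e_j$ and a scalar series annihilated by $\la-u_j-z^2\partial_z-z/2$. By \eqref{an}, we obtain
\begin{equation}\label{de}
\la I^{(k)}_j+\big(k-\tfrac12\big)I^{(k-1)}_j=\sum_{n\ge0}a_nI^{(k-n)}_j,\qquad k\in\Z .
\end{equation}
For $k=1$ this is
\begin{equation}\label{de1}
(\la-U)I^{(1)}=\big(a_1-\tfrac12\big)I^{(0)}+\sum_{l\ge1}a_{l+1}I^{(-l)} .
\end{equation}
We also need the following consequence of $R(z)R(-z)^T=1$, proved in \cite[Section 3]{M1}. If $H\otimes H$ is identified with $\End(H)$ by the pairing, then
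\begin{equation}\label{orth}
\sum_j\Res_{\la=u_j}I^{(k)}_j\otimes I^{(l)}_j\,d\la=2(-1)^k\delta_{k+l,0}\,\mathrm{Id}.
\end{equation}

In the rest of this section we assume (C1). When \eqref{an} converges, the next lemma belongs to the classical theory of Borel transforms of linear systems (see \cite{BJL,LR}).

\begin{lemma}\label{cont}
The series $I^{(0)}_j$ converge and continue along every path that avoids $u_1,\dots,u_N$. Near $u_i$, every branch is a multiple of $I_i^{(0)}$ plus a holomorphic function. In the conformal case, every solution of \eqref{de1} has this local form.
\end{lemma}

\begin{proof}
Write $I_j^{(0)}=\sum_mh_m(\la-u_j)^{m-1/2}$. Equation \eqref{de1} gives
\[
(m+\tfrac12)(u_j-U)h_{m+1}+(m-a_1)h_m=\sum_{l=1}^m\frac{\Gamma(m-l+\frac12)}{\Gamma(m+\frac12)}\,a_{l+1}h_{m-l}.
\]
The ratio of Gamma functions is at most $2/(l-1)!$, and $\|a_{l+1}\|/(l-1)!$ is bounded. For $i\ne j$, the $e_i$-component of this relation therefore bounds $(h_{m+1},e_i)$ by $C\sum_{l\le m}\|h_l\|$. Since $(a_1e_j,e_j)=0$, the $e_j$-component of the next relation gives a bound of the same form for $(h_{m+1},e_j)$. Hence the series converges.

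The function $\hat a(t)=\sum_{n\ge0}a_{n+2}t^n/n!$ is entire. For $\la_1\notin\{u_i\}$ put
\[
LI=(\la-U)I'-(a_1-\tfrac12)I-\int_{\la_1}^\la\hat a(\la-t)I(t)\,dt .
\]
If $I=I^{(0)}_j$ has been continued along a path to $\la_1$, then \eqref{de1} says that $LI=g$, where $g(\la)=\int_{u_j}^{\la_1}\hat a(\la-t)I(t)dt$ is entire. On a disc that contains $\la_1$ and no $u_i$, Picard iteration shows that $LI=g$ has exactly one solution with a given value at $\la_1$. This proves the continuation.

Now let $\la_1$ lie inside a small closed disc centered at $u_i$. Let $Y_0$ be the space of $H$-valued functions that are continuous on the disc and holomorphic inside, and let $Y_1$ be the space of their primitives. The operator $(\la-U)\partial_\la:Y_1\to Y_0$ is Fredholm of index $N-1$, and $L$ is a compact perturbation of it. Since $LI_i^{(0)}$ is entire, $L$ extends to an operator $\C I_i^{(0)}\oplus Y_1\to Y_0$ of index $N$. Evaluation at $\la_1$ embeds its kernel in $H$. So the operator is onto, and its kernel maps onto $H$. It follows that every solution of $LI=g$ near $\la_1$ lies in $\C I_i^{(0)}\oplus Y_1$.
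\end{proof}

\subsection{The kernel of the local recursion}
In the conformal case, formula \eqref{G} below reduces to the formula in \cite[Proposition 2.3]{M2}.

\begin{proposition}\label{P}
The periods are global. There are meromorphic bidifferentials $P^{\alpha,\beta}$ on $V\times V$, bilinear in $\alpha,\beta\in\h$, with the following properties.
\begin{enumerate}
\item[(i)] $P^{\alpha,\beta}(x,y)=P^{\beta,\alpha}(y,x)$ and $P^{\alpha,\beta}(vx,wy)=P^{v^{-1}\alpha,w^{-1}\beta}(x,y)$.
\item[(ii)] If $\zeta$ is a local coordinate at $x_0$, then
\[
P^{\alpha,\beta}(x,y)-\sum_{w:\,wy_0=x_0}(\alpha|w\beta)\frac{d\zeta(x)\,d\zeta(wy)}{(\zeta(x)-\zeta(wy))^2}
\]
is holomorphic near $(x_0,y_0)$.
\item[(iii)] The expansion at $y=p_j$ is given by
\[
\int_{p_j}^yP^{\alpha,\beta_j}(x,\cdot)=\sum_{k\ge1}(-1)^k\big(I^{(k)}_\alpha(x),I^{(-k)}_j(y)\big)\,d\la(x).
\]
\end{enumerate}
\end{proposition}

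\begin{proof}
At first let $\alpha$ and $\beta$ be formal linear combinations of the $\beta_j$, so that $I^{(k)}_\alpha$ is defined for all $k\in\Z$. By Lemma \ref{cont}, there are linear functions $c_j$ such that $I^{(k)}_\alpha-\frac12c_j(\alpha)I^{(k)}_j$ is holomorphic at $u_j$ for all $k$. Write $I^{(k)}=I^{(k)}_\alpha(\la)$ and $J^{(k)}=I^{(k)}_\beta(\mu)$, and put
\begin{equation}\label{G}
G_{\alpha,\beta}(\la,\mu)=\big(I^{(0)},(\mu-U)J^{(0)}\big)+\sum_{k,l\ge1}(-1)^l\big(I^{(-l)},a_{k+l}J^{(-k)}\big).
\end{equation}
Cauchy's formula for iterated integrals gives $\|I^{(-l)}\|\le C\rho^l/(l-1)!$ locally uniformly, also near the points $u_i$. The double sum is thus dominated by a multiple of $\sum_n\|a_n\|(2\rho)^n/(n-2)!$, which is finite by (C1).

The double sum is symmetric because $a_n^T=(-1)^na_n$. Applying $\partial_\la+\partial_\mu$ to it gives, after cancellation,
\[
-\sum_{k\ge1}(I^{(0)},a_{k+1}J^{(-k)})-\sum_{l\ge1}(a_{l+1}I^{(-l)},J^{(0)}).
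\]
Together with \eqref{de1}, this yields
\begin{align*}
G_{\alpha,\beta}(\la,\mu)-G_{\beta,\alpha}(\mu,\la)&=(\mu-\la)(I^{(0)},J^{(0)}),\\
(\partial_\la+\partial_\mu)G_{\alpha,\beta}(\la,\mu)&=(\mu-\la)(I^{(1)},J^{(0)}).
\end{align*}
Hence $(\alpha|\beta):=G_{\alpha,\beta}(\la,\la)$ is constant and symmetric. Letting $\la\to u_j$ gives $(\alpha|\beta_j)=c_j(\alpha)$. If $I^{(1)}_\alpha=0$, then all $c_j(\alpha)$ vanish. So the form descends to $\h$, and the periods are global.

Put $K_{\alpha,\beta}=G_{\alpha,\beta}/(\la-\mu)$ and $P^{\alpha,\beta}=\partial_\mu K_{\alpha,\beta}\,d\la\,d\mu$. The two identities above become
\[
K_{\beta,\alpha}(\mu,\la)=-K_{\alpha,\beta}(\la,\mu)-(I^{(0)},J^{(0)}),\qquad
(\partial_\la+\partial_\mu)K_{\alpha,\beta}=-(I^{(1)},J^{(0)}).
\]
They imply that $P$ is symmetric. For $\beta=\beta_j$, the second equation has only one solution of the form $\sum_{m\ge0}k_m(\la)(\mu-u_j)^{m+1/2}$. Both $K_{\alpha,\beta_j}$ and the series in (iii) are such solutions, which proves (iii). By (iii), $P^{\alpha,\beta}=0$ whenever $I^{(1)}_\alpha=0$. By symmetry, $P$ therefore descends to $\h\times\h$. The monodromy in $\la$ and in $\mu$ acts on $\alpha$ and on $\beta$ through $W$, so $P$ is defined on $V\times V$ and satisfies (i).

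The expressions $I^{(0)}d\la$, $(\mu-U)J^{(0)}$, $I^{(-l)}$ and $J^{(-k)}$ are holomorphic at the ramification points. Hence, on each local branch, $K_{\alpha,\beta}\,d\la$ has poles only along the curves $x=wy$. Away from the ramification points these poles are simple, with residue $(\alpha|w\beta)$. After we subtract $\sum_w(\alpha|w\beta)\,d\zeta(x)/(\zeta(x)-\zeta(wy))$, with $w$ as in (ii), at most an isolated singularity is left. It is removable by Hartogs' theorem. Differentiating in $y$ gives (ii).
\end{proof}

\section{Construction of the Bergman kernel}\label{s3}

In this section we assume (C1) and (C2). The following statement replaces \cite[Proposition 2.4]{M2}, whose proof uses the compactness of the curve.

\begin{proposition}\label{key}
There are a regular $\gamma$ and a Bergman kernel $B$ such that
\begin{equation}\label{avg}
\sum_{w\in W}(\gamma|w\beta)B(x,wy)=P^{\gamma,\beta}(x,y),\qquad\beta\in\h,
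\end{equation}
with normal convergence. If the Dynkin diagram is connected, then $\gamma$ may be any regular vector and $B$ may be chosen $W$-invariant.
\end{proposition}

We will treat functions on an infinite covering as sections of a Banach bundle on the base. This device is well known; see, for example, \cite{Br}.

\subsection{A Banach bimodule}
Let $|w|$ be the word length in the generators $s_j$, and choose $\kappa>0$ such that $\|w\|\le e^{\kappa|w|}$ on $\h$. For $c\ge\kappa$, consider the matrices $X=(X_{vw})_{v,w\in W}$ for which the norm
\[
\|X\|=\sup_ve^{-c|v|}\sum_w\big(|X_{vw}|+|X_{wv}|\big)e^{\kappa|w|}
\]
is finite. Given a regular $\gamma$, let $M$ be the space of those $X$ for which there is an operator $\varphi\in\End(\h)$, with adjoint $\varphi^*$, such that
\begin{equation}\label{M}
\sum_wX_{vw}\,w\gamma=\varphi^*v\gamma\quad\text{for all }v,\qquad
\sum_vX_{vw}\,v\gamma=\varphi w\gamma\quad\text{for all }w .
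\end{equation}
Finitely many vectors $w\gamma$ span $\h$. Hence $M$ is a Banach space and $q(X):=\varphi$ is a bounded linear map. Note that $q(X^T)=q(X)^*$.

We identify $w\in W$ with the matrix of left multiplication by $w$. Then $W\subset M$ and $q(w)=w$. Left and right multiplication by elements of $W$ are bounded operators on $M$, and $q$ is a map of bimodules. Let $M_0\subset M$ be the closed sub-bimodule of the matrices for which $X_{vw}$ depends only on $vw^{-1}$. It contains $W$ and is stable under transposition.

\begin{lemma}\label{onto}
For suitable $\gamma$ and $c$, the map $q:M\to\End(\h)$ is onto. If the Dynkin diagram is connected, then $q(M_0)=\End(\h)$ for every regular $\gamma$.
\end{lemma}

\begin{proof}
By (C2), $\h$ is the orthogonal direct sum of the subspaces $\h_i$ spanned by the components of the diagram. A non-zero invariant subspace of $\h_i$ contains some $\beta_j$, and hence all $\beta_j$ of that component. So $\h_i$ is irreducible, and the second statement follows from Burnside's theorem.

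Suppose that $W$ is finite. The operator $\beta\mapsto\sum_w(w\gamma|\beta)w\gamma$ commutes with $W$. It acts on $\h_i$ by the scalar $|W|(\gamma_i|\gamma_i)/\dim\h_i$, where $\gamma_i$ is the component of $\gamma$. We rescale the components of a generic $\gamma$ so that this operator is the identity. Then $X_{vw}=(v\gamma|\varphi w\gamma)$ satisfies \eqref{M}.

Suppose that $W$ is infinite. Define $\pi:\C[W]\to\h$ by $\pi(w)=w\gamma$, and choose a linear section $\sigma$ of $\pi$. For each $n\ge0$ choose $w_n$ with $|w_n|=n$. Then $\sigma_n=w_n\sigma w_n^{-1}$ is again a section. It is supported where $|w|=n+O(1)$, and its norm grows at most exponentially in $n$. Put $F_{-1}=0$ and
\[
F_n=\sum_{|v|\le n}(v-\sigma_n\pi v)\otimes\varphi^*v\gamma,\qquad
X(\varphi)=\sum_{n\ge0}(1\otimes\sigma_n)(F_n-F_{n-1}),
\]
where a matrix is written as $\sum X_{vw}\,v\otimes w$. The $n$th term of $X(\varphi)$ is supported where $|v|$ and $|w|$ are both $n+O(1)$, and its entries are exponentially bounded. The balls in $W$ grow at most exponentially, so $\|X(\varphi)\|<\infty$ for all $\varphi$ once $c$ is large.

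Since $(\pi\otimes1)F_n=0$, we have $\sum_vX(\varphi)_{vw}\,v\gamma=0$. The sum $\sum_wX(\varphi)_{vw}\,w\gamma$ telescopes to the coefficient of $v$ in $F_n$ for large $n$, which is $\varphi^*v\gamma$. Therefore $X(\varphi)+X(\varphi^*)^T$ satisfies \eqref{M}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{lift}
Choose $\gamma$ and $c$ as in Lemma \ref{onto}, and replace $M$ by $M_0$ if the diagram is connected. By (C2) we can write $P^{\alpha,\beta}=(\alpha|P\beta)$, where $P$ takes values in $\End(\h)$. Then $P(vx,wy)=vP(x,y)w^{-1}$ and $P(y,x)^*=P(x,y)$.

By a \emph{lift} over an open set $O\subset\C^2$ we mean an $M$-valued meromorphic bidifferential $\mathbf B$ on the preimage of $O$ in $V\times V$ such that
\[
q(\mathbf B)=P,\qquad\mathbf B(vx,wy)=v\,\mathbf B(x,y)\,w^{-1},
\]
and such that, near each point $(x_0,y_0)$, it differs by a holomorphic term from
\[
\mathbf b=\sum_{w:\,wy_0=x_0}w\,\frac{d\zeta(x)\,d\zeta(wy)}{(\zeta(x)-\zeta(wy))^2}.
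\]

Lifts exist locally. Indeed, $P-q(\mathbf b)$ is holomorphic near $(x_0,y_0)$ by Proposition \ref{P}(ii). Apply a linear section of $q$ to it and add $\mathbf b$. Next average over the finite stabilizer $S\subset W\times W$ of $(x_0,y_0)$. This does not change the polar part, because $\mathbf b$ is independent of $\zeta$ up to holomorphic terms. Finally extend by equivariance.

The difference of two lifts is a section of the sheaf $\mathcal K$ of equivariant holomorphic bidifferentials with values in $\ker q$. This is the sheaf of sections of a holomorphic Banach vector bundle on $\C^2$. To see this, note that $S$ is a product of two cyclic groups, of orders $m$ and $m'$, which rotate suitable local coordinates $\zeta$ and $\xi$. The space $\ker q$ is a finite sum of closed eigenspaces of $S$. A local section of $\mathcal K$ has a unique expression
\[
\sum_{0\le i<m,\ 0\le i'<m'}g_{ii'}(\zeta^m,\xi^{m'})\,\zeta^i\xi^{i'}d\zeta\,d\xi,
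\]
where each $g_{ii'}$ is a holomorphic function with values in the corresponding eigenspace. These trivializations have holomorphic transition functions.

By Bungart's theorem \cite{Bu} (see also \cite{Le}), a holomorphic Banach vector bundle on a Stein manifold has vanishing $H^1$. The local lifts can therefore be corrected to a lift $\mathbf B$ over $\C^2$. Since $\mathbf B(y,x)^T$ is also a lift, we may average and assume that $\mathbf B(y,x)^T=\mathbf B(x,y)$.

Let $B=\mathbf B_{11}$ be the entry indexed by the identity of $W$. It is symmetric, and only $w=1$ contributes to its polar part. So $B$ is a Bergman kernel. By equivariance,
\[
B(vx,wy)=\mathbf B(x,y)_{v^{-1},w^{-1}} .
\]
In particular, $B$ is $W$-invariant if $\mathbf B$ takes values in $M_0$. The first equation of \eqref{M} with $v=1$, paired with $\beta$, is \eqref{avg}. Finally, the first row of $\mathbf B-\mathbf b$ is holomorphic with values in $\ell^1(W,e^{\kappa|w|})$. By Cauchy's integral formula, the weighted sum of the sup norms of its entries on a smaller bidisc is finite. This gives normal convergence.\qed

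\subsection{Normalization at infinity}
The identity \eqref{avg} can often be expressed without reference to $P$.

\begin{proposition}\label{normal}
In the conformal case, assume that $\det(\beta_i|\beta_j)\ne0$, so that $I^{(0)}_\gamma$ is a function on $V$. Let $B$ be a Bergman kernel for which \eqref{w02} converges normally. Then \eqref{avg} holds if and only if, for every unramified $x$, the $H$-valued 1-form
\[
T_x(\mu)=\sum_{y\in\la^{-1}(\mu)}B(x,y)\,I^{(0)}_\gamma(y)
\]
is holomorphic at $\mu=\infty$.
\end{proposition}

\begin{proof}
Translating $y$ in \eqref{w02} and taking linear combinations, we see that the left side of \eqref{avg} converges for all $\beta$, and hence so does $T_x$. Put $g=(\la-U)I^{(0)}_\gamma$, which is holomorphic on $V$. By \eqref{G}, the left side of \eqref{avg} equals $((\mu-U)T_x,I^{(0)}_\beta(y))$. The vectors $I^{(0)}_\beta(y)$ span $H$. By the symmetry of $P$, \eqref{avg} is therefore equivalent to
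\[
(\mu-U)T_x=d_x\Big(\frac{g(x)}{\mu-\la(x)}\Big)d\mu .
\]
The two sides have the same pole at $\mu=\la(x)$ and no other finite poles. By Liouville's theorem, they agree if and only if $T_x=O(\mu^{-2})d\mu$.
\end{proof}

\section{From the local recursion to the global one, and back}\label{s4}

\subsection{The local recursion}
Assume (C1). Put $\omega_{0,1}^\alpha=0$ and $\omega_{0,2}^{\alpha,\beta}=P^{\alpha,\beta}$. On the diagonal, we regularize the latter by subtracting $(\alpha|\beta)\,d\la\,d\mu/(\la-\mu)^2$. For fixed $g$ and $x_J$ define
\[
\mathcal R^{\alpha,\beta}(y)=\omega^{\alpha,\beta,\gamma,\dots,\gamma}_{g-1,n+2}(y,y,x_J)+\sum\omega^{\alpha,\gamma,\dots,\gamma}_{g',|J'|+1}(y,x_{J'})\,\omega^{\beta,\gamma,\dots,\gamma}_{g'',|J''|+1}(y,x_{J''}),
\]
with the same range of summation as in \eqref{global}. This expression is symmetric and bilinear in $\alpha$ and $\beta$. By Proposition \ref{P}(iii), its unstable terms are those of the local recursion of \cite[Theorems 1.1 and 1.2]{M1} (see also \cite{DOSS}), which states that
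\[
\big\langle h\psi^m,\phi_\gamma(x_1),\dots,\phi_\gamma(x_n)\big\rangle_{g,n+1}
=\frac14\sum_j\Res_{\la=u_j}\frac{(I^{(-m-1)}_j,h)}{(I^{(-1)}_j,\one)\,d\la}\,\mathcal R^{\beta_j,\beta_j}.
\]
Its proof uses only Givental's formula and \eqref{periods}, so no Euler field is needed. We substitute the coefficients of $\phi_\gamma(x_0)$ for $h$ and use $\Res_{y=p_j}=2\Res_{\la=u_j}$. This gives
\begin{equation}\label{local}
\omega_{g,n+1}(x_0,x_J)=\frac18\sum_j\Res_{y=p_j}\frac{\int_{p_j}^yP^{\gamma,\beta_j}(x_0,\cdot)}{(I^{(-1)}_j(y),\one)\,d\la(y)}\,\mathcal R^{\beta_j,\beta_j}(y).
\end{equation}

\subsection{Proof of Theorem \ref{t1}: sufficiency}\label{suff}
By Proposition \ref{key}, it is enough to show that \eqref{avg} implies the global recursion. The computation follows \cite[Section 3.4]{M2}. Taking $\beta=\gamma$ in \eqref{avg}, we get $\omega_{0,2}=P^{\gamma,\gamma}$.

Let $p=wp_j$ and $c_w=(\gamma|w\beta_j)$, and write $w^{-1}\gamma=\gamma'+\frac12c_w\beta_j$, where $(\gamma'|\beta_j)=0$. In the term of \eqref{global} indexed by $p$, replace $y$ by $wy$, with $y$ near $p_j$. The denominator becomes $c_w(I^{(-1)}_j,\one)d\la$. The expression in brackets becomes
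\[
\mathcal R^{w^{-1}\gamma,\,s_jw^{-1}\gamma}=\mathcal R^{\gamma',\gamma'}-\tfrac14c_w^2\,\mathcal R^{\beta_j,\beta_j}.
\]
By \eqref{PL} and Proposition \ref{P}, $\mathcal R^{\gamma',\gamma'}$ is a holomorphic multiple of $(d\la)^2$, so it gives no residue. The term is therefore
\[
\frac18\Res_{y=p_j}\frac{c_w\int_{s_jy}^yB(x_0,w\,\cdot)}{(I^{(-1)}_j(y),\one)\,d\la(y)}\,\mathcal R^{\beta_j,\beta_j}(y).
\]
Only the numerator depends on $w$. Hence the sum over $w$ converges normally, and it can be evaluated by \eqref{avg}. Each $p$ arises from two elements $w$, and $\int_{s_jy}^yP^{\gamma,\beta_j}=2\int_{p_j}^yP^{\gamma,\beta_j}$. So the right side of \eqref{global} equals the right side of \eqref{local}.\qed

\subsection{Proof of Theorem \ref{t1}: necessity}
Suppose that the global recursion holds for $(\gamma,B)$. For $\omega_{0,3}$ it says that
\[
\big(I^{(1)}_\gamma(x_0)\bullet I^{(1)}_\gamma(x_1),I^{(1)}_\gamma(x_2)\big)\prod_{i=0}^2d\la(x_i)
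=\sum_pC_p\,B(x_0,p)\,\omega_{0,2}(p,x_1)\,\omega_{0,2}(p,x_2).
\]
Here forms are evaluated at $p$ in a local coordinate, and the constants $C_p$ are non-zero. Compare the double poles at $x_0=p_j$. On the left, the coefficient is a non-zero multiple of $\prod_{i=1,2}(e_j,I^{(1)}_\gamma(x_i))d\la(x_i)$. On the right, only $p=p_j$ contributes. So $(e_j,I^{(1)}_\gamma)d\la$ is a constant multiple of $\omega_{0,2}(p_j,\cdot)$. Translating by $W$ and using that $W\gamma$ spans $\h$, we find constants $C_j'$ such that
\begin{equation}\label{dI}
\big(e_j,I^{(1)}_\alpha(x)\big)\,d\la(x)=C'_j\sum_w(\gamma|w\alpha)B(p_j,wx),\qquad\alpha\in\h .
\end{equation}
If $\alpha$ is in the radical, then the right side is zero for all $j$. Thus $I^{(1)}_\alpha=0$, that is, $\alpha=0$. This proves (C2).

Now choose dual bases $\{\alpha_i\}$ and $\{\alpha^i\}$ of $\h$. For $k\ge1$ the function
\[
Z_k=\sum_iI^{(k)}_{\alpha_i}\otimes I^{(1)}_{\alpha^i}
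\]
is single-valued in $\la$. By \eqref{PL}, $Z_k-\frac12I^{(k)}_j\otimes I^{(1)}_j$ is holomorphic at $u_j$. Hence, for $\rho>2\max|u_j|$, formulas \eqref{de} and \eqref{orth} give
\[
a_{k+1}=-\frac1{2\pi\sqrt{-1}}\oint_{|\la|=\rho}\la\,Z_k(\la)\,d\la .
\]
Cauchy's estimate for the derivatives of $I^{(1)}_{\alpha_i}$ on discs of radius $\rho/2$ yields $\|a_{k+1}\|\le C_\rho\,k!\,(2/\rho)^k$. Since $\rho$ can be arbitrarily large, (C1) follows.\qed

\section{The points at infinity and the case of singularities}\label{s5}

\subsection{Polynomial solutions}\label{pol}
In the conformal case, \eqref{de1} is the Fuchsian system
\begin{equation}\label{ode}
(\la-E\bullet)\,I'=(\theta-\tfrac12)I .
\end{equation}
The pairing $(I,(\la-E\bullet)J)$ of two solutions is constant and non-degenerate. On the span $Q$ of the $I^{(0)}_j$ it agrees with $(\ |\ )$. By Lemma \ref{cont}, a solution is orthogonal to $I^{(0)}_j$ if and only if it is holomorphic at $u_j$. So $Q^\perp$ consists of the entire solutions, and these are polynomials. Thus (C2) says that \emph{every element of $Q\cap Q^\perp$ is constant}.

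The leading coefficient of a polynomial solution of degree $k$ is an eigenvector of $\theta$ with eigenvalue $k+\frac12$. Therefore (C2) holds whenever $\theta$ has no eigenvalue in $\{\frac32,\frac52,\dots\}$.

\subsection{Proof of Theorem \ref{t2}}
(a) The solutions of \eqref{ode} have moderate growth, so $P$ is meromorphic on $\bV\times\bV$ by \eqref{G}. The stabilizers of the points over $\infty$ are finite cyclic groups. The description in Section \ref{lift} therefore extends $\mathcal K$ to a Banach bundle on $\PP^1\times\PP^1$. The local lifts are constructed as before, but now they have poles of finite order along the two lines at infinity. On a finite cover, their differences form a cocycle with values in $\mathcal K\otimes\mathcal O(k,k)$ for all large $k$. We use Lemma \ref{serre} in place of Bungart's theorem, and the rest of the proof is unchanged.

(b) The series in \eqref{dI} converges uniformly on a small circle around each point over $\infty$, and its terms are holomorphic inside. So $I^{(1)}_\alpha d\la$ is holomorphic there. In the conformal case it follows that all elements of $Q$ are bounded along rays going to $\infty$.

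Let $\nu$ be an eigenvalue of $\theta$ with the smallest real part, and let $h$ be an eigenvector. Then \eqref{ode} has a solution $J=\la^{\nu-1/2}(h+O(\la^{-1}))$. If $\mathrm{Re}\,\nu<-\frac12$, then the pairing of $J$ with any element of $Q$ tends to zero at $\infty$. Hence $J\in Q^\perp$ is a polynomial, which is impossible. The spectrum of $\theta$ is symmetric about $0$, so the claim follows.

(c) For a Bergman kernel $B_0$ of $\bV$, put
\[
\Delta(x,y)=P(x,y)-\sum_wB_0(x,wy)\,w .
\]
By Proposition \ref{P}(ii), it is holomorphic on $V\times V$. By Proposition \ref{P}(iii), the Taylor coefficients of $P^{\alpha,\beta_j}(x,y)$ at $y=p_j$ are linear combinations of components of the forms $I^{(k)}_\alpha d\la$, $k\ge1$. These forms are holomorphic over $\infty$, and they are exact for $k\ge2$. Hence the Taylor coefficients of $(\alpha|\Delta\beta_j)$ are holomorphic 1-forms on $\bV$. If the forms $I^{(1)}_\alpha d\la$ have zero $\mathcal A$-periods for the marking of $B_0$, then so do these coefficients. In that case $\Delta=0$, so \eqref{avg} holds and Section \ref{suff} applies.

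It remains to find such a marking. Take $B_0$ to be $W$-invariant, which can be arranged by averaging. By the preceding paragraph and the identity theorem, the entries of $\Delta(\cdot,y)$ lie in the finite-dimensional space of holomorphic 1-forms on $\bV$ for every $y$. We also have $\Delta(y,x)^*=\Delta(x,y)$. So $\Delta$ is holomorphic on $\bV\times\bV$, and
\[
B=B_0+\frac{\dim\h}{|W|}\operatorname{tr}\Delta
\]
is a Bergman kernel of $\bV$. Since $\Delta(x,wy)=\Delta(x,y)w^{-1}$, the Schur orthogonality relations give $\sum_wB(x,wy)\,w=P(x,y)$. The $\mathcal A$-periods of $P(\cdot,y)$ therefore vanish for the marking of $B$. The same is true for the leading coefficient of $P^{\alpha,\beta_j}$ at $y=p_j$, which is a non-zero multiple of $(I^{(1)}_\alpha,e_j)d\la$.\qed

\subsection{Proof of Theorem \ref{t3}}
We are in the conformal case, and we may assume that the number of variables is odd. The series \eqref{periods} are the period vectors of a distinguished basis of vanishing cycles \cite[Section 2]{M1}. So $\h$ is the quotient of the vanishing homology by the cycles with $I^{(1)}_\alpha=0$. By the Picard--Lefschetz formula, $(\ |\ )$ is induced by the intersection form, up to sign. We use the following known facts.
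\begin{itemize}
\item The Dynkin diagram is connected \cite{Ga}.
\item The eigenvalues of $\theta$ are the spectral numbers of $f$, centered at $0$ \cite{He}. They lie in $(-n/2,n/2)$ if $f$ is stably equivalent to a function of $n\ge1$ variables \cite{AGV}.
\item The intersection form is semi-definite if and only if $f$ is simple or simple elliptic (Arnold; see \cite{Eb}).
\item For weighted homogeneous $f$, the largest eigenvalue of $\theta$ is at most $\frac12$ if and only if $f$ is simple or simple elliptic \cite{S}.
\end{itemize}
Part (a) follows from Theorem \ref{t1}, the first two facts, and Section \ref{pol}.

(b) In flat coordinates $t_i$, consider the equations $\partial_{t_i}I=-\partial_{t_i}\bullet\partial_\la I$. They are compatible with each other and with \eqref{ode}, and they preserve the pairing of solutions. They also preserve the space of polynomials in $\la$ of degree at most $k$, for each $k$. Hence they identify the polynomial solutions at our point with those at $t=0$, respecting degrees and the pairing.

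At $t=0$ we have $E\bullet=0$, because $f$ lies in its Jacobian ideal. The polynomial solutions there are spanned by the $\la^kh$ with $\theta h=(k+\frac12)h$ and $k\ge0$. Since $\theta$ is skew-symmetric, they span an isotropic subspace. Thus $Q^\perp\subset Q^{\perp\perp}=Q$. So (C2) holds if and only if no such $h\neq0$ exists with $k\ge1$. For the quintic, $\theta\one=\frac32\one$.

(c) Suppose that $W$ is finite. Averaging over $W$ kills every $\beta_j$ and fixes the radical of $\h$, so (C2) holds. Then $\h$ is irreducible, and its invariant form is a multiple of a form that is definite on the real span of the $\beta_j$. So the intersection form is semi-definite, and $f$ is simple or simple elliptic.

Conversely, for such $f$ condition (C2) holds by (b). Then $W$ is a group of isometries of a definite lattice, so it is finite. The classical monodromy has finite order, so each $I^{(0)}_j$ is a Puiseux series at $\infty$. Its leading exponent is an eigenvalue of $\theta-\frac12$, and hence is not positive. Thus Theorem \ref{t2}(c) applies. The last assertion follows from Theorem \ref{t2}(b) and the fourth fact.\qed

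\subsection{The free energies}
Milanov compared the free energies with the primary potentials $F^{(g)}=\langle\ \rangle_{g,0}$ in genus $0$ and $1$. For $g\ge2$, define the free energy of the recursion \eqref{global} by
\[
\underline F^{(g)}=\frac1{2-2g}\sum_p\Res_p\Phi\,\omega_{g,1},
\]
where $\Phi$ is a local primitive of $f_\gamma d\la$. We get the same constant as the one found in \cite{M2} in genus $0$.

\begin{corollary}
Suppose that {\rm(C1)} holds, $W$ is finite, and the Dynkin diagram is connected. Then
\[
\underline F^{(g)}=-(\gamma|\gamma)\frac{|W|}{\dim\h}\,F^{(g)},\qquad g\ge2 .
\]
\end{corollary}

\begin{proof}
In the notation of Section \ref{suff}, the residue at $wp_j$ equals
\[
\tfrac14c_w^2\Res_{p_j}(I^{(-2)}_j,\one)\,\omega^{\beta_j}_{g,1}.
\]
As above, $\h$ is irreducible, so $\sum_wc_w^2=2(\gamma|\gamma)|W|/\dim\h$. Each ramification point is counted twice in this sum. By \eqref{orth} and the dilaton equation,
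\[
\sum_j\Res_{p_j}(I^{(-2)}_j,\one)\,\omega^{\beta_j}_{g,1}=4\langle\one\psi\rangle_{g,1}=4(2g-2)F^{(g)} .\qedhere
\]
\end{proof}

\appendix

\section{A vanishing lemma}

The following Banach version of Serre's vanishing theorem is probably known. We include a proof based on the standard weighted Cauchy kernels.

\begin{lemma}\label{serre}
If $\mathcal E$ is a holomorphic Banach vector bundle on $\PP^1\times\PP^1$, then $H^1(\mathcal E\otimes\mathcal O(k,k))=0$ for all large $k$.
\end{lemma}

\begin{proof}
For $(0,1)$-forms $f\,d\bar\mu$ and for sections $g$ with values in $\mathcal O(k)$ on $\PP^1$, put
\begin{align*}
Tf(\la)&=\frac1\pi\int\Big(\frac{1+\la\bar\mu}{1+|\mu|^2}\Big)^{k+1}\frac{f(\mu)}{\la-\mu}\,dA(\mu),\\
\Pi g(\la)&=\frac{k+1}\pi\int\frac{(1+\la\bar\mu)^k}{(1+|\mu|^2)^{k+2}}\,g(\mu)\,dA(\mu).
\end{align*}
By Stokes' formula, $\dbar T=1$ and $T\dbar=1-\Pi$. Both operators commute with $\mathrm{SU}(2)$, so their norms for the Fubini--Study sup norms can be estimated at $\la=0$. This gives
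\[
\|\Pi\|\le2,\qquad\|T\|\le\varepsilon_k:=\frac1\pi\int\frac{dA(\mu)}{|\mu|\,(1+|\mu|^2)^{k/2+2}},
\]
and $\varepsilon_k\to0$. On the product, with subscripts indicating the variable, put
\[
\mathbf T(f_1\,d\bar\la+f_2\,d\bar\mu)=T_1f_1+\Pi_1T_2f_2,\qquad
\mathbf T(g\,d\bar\la\wedge d\bar\mu)=T_1g\,d\bar\mu .
\]
Then $\|\mathbf T\|=O(\varepsilon_k)$, and $\dbar\mathbf T+\mathbf T\dbar=1$ on smooth $(0,1)$-forms. By smoothing along $\mathrm{SU}(2)^2$, the identity extends to continuous forms whose $\dbar$, in the sense of distributions, is continuous. All of this remains true for forms with values in a fixed Banach space.

Choose finitely many smooth functions $\chi_i$ with $\sum\chi_i^2=1$, each supported in an open set on which $\mathcal E$ is trivialized. Put $\widetilde T=\sum_i\chi_i\mathbf T\chi_i$. For a continuous $\dbar$-closed $(0,1)$-form $f$ with values in $\mathcal E\otimes\mathcal O(k,k)$, we have $\dbar\widetilde Tf=f-Df$, where
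\[
Df=\sum_i\big(\chi_i\,\mathbf T(\dbar\chi_i\wedge f)-\dbar\chi_i\cdot\mathbf T(\chi_if)\big).
\]
The form $Df$ is again continuous and closed, and $\|D\|=O(\varepsilon_k)$. For large $k$ we thus get $f=\dbar\big(\widetilde T\sum_{n\ge0}D^nf\big)$. The usual partition of unity argument now shows that every holomorphic 1-cocycle is a coboundary.
\end{proof}

\begin{thebibliography}{DNOPS}

\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, 1988.

\bibitem[BJL]{BJL} W. Balser, W. Jurkat, D. Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. 12 (1981).

\bibitem[Br]{Br} A. Brudnyi, \emph{Holomorphic functions of slow growth on coverings of pseudoconvex domains in Stein manifolds}, Compos. Math. 142 (2006).

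\bibitem[Bu]{Bu} L. Bungart, \emph{On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology 7 (1968), 55--68.

\bibitem[Du]{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[DNOPS]{DNOPS} P. Dunin-Barkowski, P. Norbury, N. Orantin, A. Popolitov, S. Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, arXiv:1509.06954.

\bibitem[DOSS]{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, arXiv:1211.4021.

\bibitem[Eb]{Eb} W. Ebeling, \emph{Distinguished bases and monodromy of complex hypersurface singularities}, arXiv:1905.12435.

\bibitem[EO]{EO} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007), 347--452.

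\bibitem[Ga]{Ga} A. Gabrielov, \emph{Bifurcations, Dynkin diagrams, and modality of isolated singularities}, Funct. Anal. Appl. 8 (1974), 94--98.

\bibitem[G]{G} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem[He]{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem[Le]{Le} J. Leiterer, \emph{Banach coherent analytic Fr\'echet sheaves}, Math. Nachr. 85 (1978), 91--109.

\bibitem[LR]{LR} M. Loday-Richaud, P. Remy, \emph{Resurgence, Stokes phenomenon and alien derivatives for level-one linear differential systems}, J. Differential Equations 250 (2011).

\bibitem[M1]{M1} T. Milanov, \emph{The Eynard--Orantin recursion for the total ancestor potential}, arXiv:1211.5847.

\bibitem[M2]{M2} T. Milanov, \emph{The Eynard--Orantin recursion for simple singularities}, arXiv:1501.03677.

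\bibitem[S]{S} K. Saito, \emph{Einfach-elliptische Singularit\"aten}, Invent. Math. 23 (1974), 289--325.

\bibitem[T]{T} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\bibitem[We]{We} Q. Weller, \emph{Topological recursion on spectral curves with infinite ramification loci}, arXiv:2609.00517.

\bibitem[XZ]{XZ} D. Xiong, J. Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.

\end{thebibliography}

\end{document}
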